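\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}{\mathsf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\title{Glauber Dynamics in Continuum: Global Evolution of States for Superstable Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-equilibrium Glauber dynamics of an infinite particle system in
$\R^d$ is constructed for every superstable pair potential that decays as
$|x|^{-d-\epsilon}$, for instance, the Lennard-Jones potential. The
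dimension, the activity, the strength of the attraction and the time
interval are arbitrary, although the birth rate may grow exponentially with
the number of nearby particles. The Fokker--Planck equation and the
equations for the correlation functions are shown to have a unique global
solution in a class of states that contains all sub-Poissonian ones. The key
step is a dynamical superstability estimate, obtained by reversing time in
a bounded part of the system. Some enlargement of the sub-Poissonian class
is necessary: for bounded potentials with attraction, a Poisson state leaves
this class instantly.
\end{abstract}

\noindent {\it Key words:} Glauber dynamics, birth-and-death process,
superstable interaction, correlation function, Ruelle bound, time reversal

\vskip.2cm

\noindent {\it MSC (2020):} 82C22; 60K35; 60G55.

\section{Introduction}

A state of an infinite classical gas is a probability measure on the space
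$\Gamma$ of locally finite subsets of $\R^d$. In the Glauber dynamics, each
particle dies at rate one, and new particles appear at a rate determined by
the activity $\varkappa>0$ and a pair potential $\phi$. On observables
$F:\Gamma\to\R$, this is expressed by the operator
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}[F(\gamma\setminus x)-F(\gamma)]
+\int_{\R^d}b(x,\gamma)[F(\gamma\cup x)-F(\gamma)]\,dx,
\end{equation}
where
\[
b(x,\gamma)=\varkappa e^{-E(x,\gamma)},\qquad
E(x,\gamma)=\sum_{y\in\gamma}\phi(x-y).
\]
The states should then obey the Fokker--Planck equation
\begin{equation}\label{FP}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds,\qquad \mu(F):=\int_\Gamma F\,d\mu,
\end{equation}
and their correlation functions should obey the hierarchy
\begin{equation}\label{H}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0,
\end{equation}
with $L^\Delta$ written out in \eqref{LD} below.

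For $\phi\ge0$, these equations are well understood. At small activity they
were treated by semigroup methods, see~\cite{KKZ,FKKu}. Garcia and
Kurtz~\cite{GK} constructed the process at any activity. The main theorem
of Finkelshtein, Kondratiev and Kozitsky~\cite[Theorem 3.6]{FKK}, which is
our starting point, solves \eqref{H} for $\phi\ge0$ and any $\varkappa$ on
a bounded time interval, and shows that the solution describes an evolution
of states. It works in the scale of spaces $\cK_\alpha$ defined by the
Ruelle bounds $|k(\eta)|\le Ce^{-\alpha|\eta|}$. The solution is global if
$k_0(\eta)\le\varkappa^{|\eta|}$, see~\cite[Theorem 3.9]{FKK}.

All this rests on the bound $b\le\varkappa$. Later studies of the model,
such as~\cite{BDFKK,BGP,GJ,EHS}, also deal with repulsive or locally stable
interactions, for which $b$ is bounded. For a general potential with an
attractive part, $b(x,\gamma)$ can be exponentially large in the number of
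particles near $x$. Then the uniform Lipschitz condition of~\cite{GK} and the
operator estimates of~\cite{FKK} both fail. The natural class of such
potentials is that of superstable ones, for which Ruelle~\cite{Ru} developed
the equilibrium theory. In this class, Kondratiev and Lytvynov~\cite{KL}
constructed the \emph{equilibrium} dynamics by means of Dirichlet forms. That
method does not reach initial states singular with respect to the Gibbs
measure, and we know of no construction of the non-equilibrium dynamics
\eqref{L} for this class. For comparison, Fritz's construction~\cite{Fr} of the
non-equilibrium diffusion with a smooth superstable potential of finite
range requires $d\le4$.

In this article, we remove both the sign condition and the time restriction
from the evolution of states obtained in~\cite{FKK}. The potential is either
as in~\cite{FKK}, or superstable and $O(|x|^{-d-\epsilon})$ at infinity. We
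introduce a class of \emph{moderate} states, which contains every state with
correlation function in some $\cK_\alpha$. In Theorem~\ref{main} we prove
that, for all $d$ and $\varkappa$, equation \eqref{FP} has a unique global
solution in this class. This solution is the law of a pathwise unique process
and is the limit of the finite-volume evolutions. In Theorem~\ref{hier} we
deduce the global solvability of \eqref{H}. In Theorem~\ref{loss} we show that
the scale $\{\cK_\alpha\}$ cannot be kept: if $\phi$ is bounded and has an
attractive part, then the evolution of a Poisson state belongs to no
$\cK_\alpha$ at any $t>0$. The novelty lies in the superstable case. For
$\phi\ge0$, the process is that of~\cite{GK}, and the global bounds come from
the known comparison with the free dynamics, see e.g.~\cite{BDFKK}.

The proof combines three ideas of different origin. The first is the
comparison of a trajectory with its time reverse, familiar from fluctuation
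relations~\cite{Cr}. We reverse only the particles of a bounded region, and
pay for their interaction with the rest by a boundary term. The second is the
absorption of boundary terms by means of nested cubes, in the spirit
of~\cite{Ru}. The third is the method of paths of disagreement,
see~\cite{HS,BGP}, which we adapt to unbounded rates. Section 2 contains the
definitions. Section 3 deals with the states and Section 4 with the
correlation functions. In Section 5 we compare the results with those
of~\cite{FKK} and say what is left open.

\section{The basic notions and the model}

\subsection{The notions}

For $i\in\Z^d$, let $|i|$ be the maximum norm, $Q_i=i+[0,1)^d$ and
$n_i(\gamma)=|\gamma\cap Q_i|$. For $\Lambda\subset\Z^d$, put
$Q_\Lambda=\bigcup_{i\in\Lambda}Q_i$ and $\gamma_\Lambda=\gamma\cap Q_\Lambda$.
The symbol $*$ denotes convolution on $\Z^d$. For finite $\Lambda$ and $c>0$,
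let $\cF(\Lambda,c)$ be the set of measurable $F$ such that
$F(\gamma)=F(\gamma_\Lambda)$ and $|F(\gamma)|\le ce^{c|\gamma_\Lambda|}$. The
union of these sets is denoted by $\cF$.

A nonatomic measure $\nu$ defines the Lebesgue--Poisson measure
$\lambda_\nu=\sum_{n\ge0}\nu^{\otimes n}/n!$ on finite configurations. Its
total mass is the exponential of that of $\nu$, and it factorizes when the
underlying space is split into disjoint parts. For the Lebesgue measure on
$\R^d$, we get a measure $\lambda$ on the space $\Gamma_0$ of finite subsets
of $\R^d$. A subset of $\Gamma_0$ is bounded if its elements have a bounded
number of points, all lying in a fixed bounded region. We write $B_{\rm bs}$
for the bounded measurable functions with bounded support, and
$L^1_{\rm loc}$ for the functions $\lambda$-integrable over bounded sets. Put
\[
e(f,\eta)=\prod_{y\in\eta}f(y),\qquad (KG)(\gamma)=\sum_{\eta\Subset\gamma}G(\eta),
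\]
where the sum is over finite subsets. A state $\mu$ has correlation function
$k$ if $\mu(KG)=\int Gk\,d\lambda$ for all measurable $G\ge0$,
see~\cite{KK}. In this case, expanding the product gives
\begin{equation}\label{Min}
\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)\prod_{y\in\gamma\setminus\eta}(1+f(y))\,\mu(d\gamma)
=\iint G(\eta)e(f,\xi)k(\eta\cup\xi)\,\lambda(d\xi)\lambda(d\eta)
\end{equation}
for $G,f\ge0$. The same holds for signed $G,f$ if the left-hand side is finite
for $|G|,|f|$. As in~\cite{FKK}, $\cK_\alpha$ is the Banach space with the norm
$\|k\|_\alpha=\operatorname{ess\,sup}|k(\eta)|e^{\alpha|\eta|}$. A state with
correlation function in some $\cK_\alpha$ is called sub-Poissonian.

Let $\theta>0$. We call a nonnegative random field $X=(X_I)_{I\in\Z^d}$
\emph{$\theta$-tame} if, for some $C\ge 1$,
\begin{equation}\label{tame}
\EE\exp\Big(\theta\sum_{I\in S}X_I\Big)\le C^{|S|}
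\qquad\text{for all finite }S\subset\Z^d.
\end{equation}
For a family of fields, we require a common $C$. The letter $\av$ stands for
convolution with a nonrandom probability vector on $\Z^d$, \emph{which may
change from one occurrence to another}. Compositions and convex combinations
of such operators are of the same kind. By Jensen's inequality, $\av X$
satisfies \eqref{tame} whenever $X$ does. By H\"older's inequality, a sum of $n$
fields, each of them $n\theta$-tame, is $\theta$-tame.

Given $R\in\N$, we divide $\Z^d$ into the blocks
$\Delta_I=RI+\{0,\dots,R-1\}^d$, $I\in\Z^d$, and associate with
$f:\Z^d\to\R_+$ the field of its block norms
\[
[f]_I=\Big(\sum_{i\in\Delta_I}f_i^2\Big)^{1/2}.
\]
A translate of a block meets at most $2^d$ blocks. Therefore, by the triangle
inequality, for summable $a\ge0$ we have
\begin{equation}\label{Young}
[a*f]\le2^d\|a\|_1\,\av[f].
\end{equation}

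We call a family of nonnegative random fields $f$ \emph{moderate} if, for each
$\theta>0$, the family of the fields $[f]$ is $\theta$-tame for all
sufficiently large $R$. The constant $C$ may depend on $\theta$ and $R$. By
Jensen's inequality, we then have, uniformly over the family,
\begin{equation}\label{exp}
\sup_i\EE e^{(a*f)_i}\le\sup_j\EE e^{\|a\|_1f_j}<\infty
\qquad\text{for every summable }a\ge0 .
\end{equation}
A state, or a family of states, is \emph{moderate} if this is true of the
field $n(\gamma)$. If $\mu$ has correlation function $k\in\cK_\alpha$, then
\eqref{Min} gives
\[
\mu\big(e^{\theta|\gamma_\Lambda|}\big)\le\|k\|_\alpha\exp\big(e^{-\alpha}(e^\theta-1)|\Lambda|\big).
\]
Hence all sub-Poissonian states are moderate. So is the Dirac measure at any
$\gamma$ with $\sup_in_i(\gamma)<\infty$.

\subsection{The model}

Let $\phi:\R^d\to(-\infty,+\infty]$ be measurable, even and bounded below. Put
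\[
H(\eta)=\sum_{\{x,y\}\subset\eta}\phi(x-y),\qquad
\tau_x(y)=e^{-\phi(x-y)},\qquad t_x=\tau_x-1 .
\]
We always assume one of the following two conditions.
\begin{itemize}
\item[(P)] $\phi\ge0$ and $\int(1-e^{-\phi(x)})\,dx<\infty$.
\item[(S)] For some $\epsilon>0$, $\phi(x)=O(|x|^{-d-\epsilon})$ as
$|x|\to\infty$, and $\phi$ is superstable: there are $A>0$ and $B\ge0$ such that
\begin{equation}\label{SS}
H(\eta)\ge\sum_i\big(An_i(\eta)^2-Bn_i(\eta)\big),\qquad\eta\in\Gamma_0 .
\end{equation}
\end{itemize}
Condition (P) is the one used in~\cite{FKK}. Condition (S) allows for hard and
singular cores, and requires no continuity. It is satisfied by
$\beta(|x|^{-12}-|x|^{-6})$ in $\R^3$ for every $\beta>0$, and by the bounded
potentials $c_1e^{-|x|^2}-c_2e^{-|x|^2/2}$ with $c_1>2^{d/2}c_2>0$; see the
criteria in~\cite{Ru}.

Under (S), we fix $r\in\N$ and $\psi_j=\psi_0(1+|j|)^{-d-\epsilon}$, $\psi_0>0$,
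such that, for $x\in Q_i$ and $y\in Q_j$,
\begin{equation}\label{psi}
\phi(x-y)\ge-\psi_{i-j},\qquad\text{and}\qquad
\phi(x-y)\le\psi_{i-j}\quad\text{if }|i-j|>r .
\end{equation}
Under (P), we put $\psi=0$. By \eqref{exp}, moderate states are carried by
configurations with $\psi*n(\gamma)$ finite, and for these $b$ is well
defined. For all other configurations we set $b=0$. For $x\in Q_i$, we have
$b(x,\gamma)\le\varkappa e^{(\psi*n(\gamma))_i}$. Changing the factors of the
product $\prod_y\tau_x(y)$ one at a time, we also get
\begin{equation}\label{Lip}
|b(x,\gamma)-b(x,\gamma')|\le\varkappa e^{(\psi*n(\gamma\cup\gamma'))_i}
\sum_{y\in\gamma\triangle\gamma'}|t_x(y)| .
\end{equation}
Moreover, for $y\in Q_j$,
\begin{equation}\label{a}
\int_{Q_i}|t_x(y)|\,dx\le a_{i-j},\qquad
a_j:=\int_{j+(-1,1)^d}|e^{-\phi(x)}-1|\,dx .
\end{equation}
The sequence $a$ is summable, and $a_j=O(\psi_j)$ under (S).

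\begin{lemma}\label{cont}
Let $\gamma^n,\tilde\gamma^n$ be random configurations whose laws form a
moderate family, and let
$\PP(\gamma^n\cap Q_j\ne\tilde\gamma^n\cap Q_j)\to0$ for every $j$. Then
$\int_{Q_i}|b(x,\gamma^n)-b(x,\tilde\gamma^n)|\,dx\to0$ in $L^2(\PP)$ for every
$i$. Furthermore,
\[
\EE|F(\gamma^n)-F(\tilde\gamma^n)|+\EE|LF(\gamma^n)-LF(\tilde\gamma^n)|\to0
\]
uniformly in $F\in\cF(\Lambda,c)$, for any fixed $\Lambda$ and $c$.
\end{lemma}

\begin{proof}
By \eqref{Lip}, \eqref{a} and \eqref{exp}, the $L^2$-norm in question is at most
$C\sum_ja_{i-j}\|n_j(\gamma^n\triangle\tilde\gamma^n)\|_{L^4}$. The norms in
this sum are uniformly bounded, and each of them tends to zero. This proves the
first claim. On the event $\gamma^n_\Lambda=\tilde\gamma^n_\Lambda$, the two
values of $F$ coincide and those of $LF$ differ only through $b$, so the first
claim applies. The probability of the complementary event tends to zero, while
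$F$ and $LF$ are bounded in $L^2$ by \eqref{exp}.
\end{proof}

By a \emph{moderate solution} of \eqref{FP} on $[0,T]$ we mean a moderate family
$(\mu_t)_{t\le T}$, measurable in $t$, for which \eqref{FP} holds with all
$F\in\cF$. A moderate solution on $[0,\infty)$ is one on each $[0,T]$.

We shall also use the stochastic equation of~\cite{GK}. Take a random initial
configuration $\gamma^{\rm in}$, and give its points $y$ independent standard
exponential lifetimes $\ell_y$. Let $\Pi$ be an independent Poisson process of
points $(x,s,\ell,u)\in\R^d\times\R_+^3$ with intensity
$dx\,ds\,e^{-\ell}d\ell\,du$. At time $t$, the (completed) filtration contains
the initial data and the points of $\Pi$ with $s\le t$. A \emph{process in
$V\subset\Z^d$} is an adapted solution of
\begin{equation}\label{SE}
\begin{split}
\gamma_t={}&\{y\in\gamma^{\rm in}_V:\ell_y>t\}\\
&\cup\{x\in Q_V:(x,s,\ell,u)\in\Pi,\ s\le t<s+\ell,\ u<b(x,\gamma_{s-})\}
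\end{split}
\end{equation}
for which all the numbers
\[
N_i(T)=\Big|Q_i\cap\bigcup_{t\le T}\gamma_t\Big|
\]
are finite. We call the process moderate if the field $N(T)$ is moderate for
every $T$.

For finite $V$, equation \eqref{SE} is solved uniquely from one jump to the
next. In its own filtration, the solution $\gamma^V$ is a Markov jump process.
Its generator $L_V$ is \eqref{L} with the integral restricted to $Q_V$. This
process does not explode. Under (P), that is obvious. Under (S), fix
$\gamma_0$, and let $\tilde H(\eta)$ be $H(\eta)$ with the pairs contained in
$\gamma_0$ omitted. Then $\tilde H$ is finite along the trajectory, and, with
$n=|\eta\setminus\gamma_0|$,
\begin{align*}
\tilde H(\eta)&\ge An^2/|V|-(B+\psi_0|\gamma_0|)n,\\
L_V\tilde H(\eta)&=-2\tilde H(\eta)+\varkappa\int_{Q_V}E(x,\eta)e^{-E(x,\eta)}dx
\le-2\tilde H(\eta)+\varkappa|V| .
\end{align*}
Thus $\tilde H$ is bounded below, $L_V\tilde H$ is bounded above, and the jump
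rate is bounded on the sublevel sets of $\tilde H$. Dynkin's formula, applied up
to the exit times from these sets, rules out explosion.

The rest of the article proceeds as follows.
\begin{itemize}
\item We bound the numbers $N_i(T)$ uniformly in $V$, in Lemmas~\ref{energy}
and~\ref{apriori}.
\item We estimate the influence of distant regions in Lemma~\ref{local}, and
then solve \eqref{SE} and \eqref{FP} in the whole space.
\item We pass to \eqref{H} in Theorem~\ref{hier}, and examine the Ruelle bound in
Theorem~\ref{loss}.
\end{itemize}

\section{The evolution of states}

\subsection{The statement}

\begin{theorem}\label{main}
Let $d\ge1$ and $\varkappa>0$ be arbitrary, and let $\phi$ satisfy {\rm(S)} or
{\rm(P)}. Let $\gamma^{\rm in}$ have a moderate law $\mu_0$, for example, a
sub-Poissonian one.
\begin{itemize}
\item[(i)] There is a moderate process $(\gamma_t)_{t\ge0}$ in $\Z^d$, and it is
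almost surely unique. For every $T$ and $i$,
\begin{equation}\label{conv}
\PP\big(\gamma^V_t\cap Q_i\ne\gamma_t\cap Q_i\text{ for some }t\le T\big)\to0
\quad\text{as }V\uparrow\Z^d .
\end{equation}
\item[(ii)] The laws $\mu_t$ of $\gamma_t$ form a moderate solution of \eqref{FP} on
$[0,\infty)$. On each interval $[0,T]$, this is the only moderate solution
starting from $\mu_0$.
\end{itemize}
\end{theorem}

\begin{remark}
By the uniqueness in (ii), the maps $\mu_0\mapsto\mu_t$ form a semigroup on the
set of moderate states. By \eqref{conv}, the finite-volume states converge to
$\mu_t$ in total variation on every bounded region.
\end{remark}

The proof is given in Subsection~\ref{sproof}, after three lemmas.

\subsection{The energy estimate}

We record a newborn particle as the triple $(x,s,\ell)$ of its position, birth
time and lifetime. We need the standard likelihood formula for marked point
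processes, see~\cite[Section 7.3]{DV}.

\begin{proposition}\label{dens}
Let $W\subset\R^d$ be a bounded Borel set, and let
$\nu=\varkappa\,dx\,ds\,e^{-\ell}d\ell$ on $W\times(0,t)\times\R_+$. For finite
sets $\sigma$ of triples, let $\mathcal E(x,s,\sigma)\in(-\infty,+\infty]$ be
measurable, bounded below for each $\sigma$, and dependent on $\sigma$ only
through the triples born strictly before $s$. Then
\[
p(\sigma)=\exp\Big(-\sum_{(x,s,\ell)\in\sigma}\mathcal E(x,s,\sigma)
-\varkappa\int_0^t\!\!\int_We^{-\mathcal E(x,s,\sigma)}dx\,ds\Big)
\]
is the $\lambda_\nu$-density of the law of the point process with stochastic
intensity $e^{-\mathcal E}\nu$, restricted to the event of non-explosion. In
particular, $\int p\,d\lambda_\nu\le1$.
\end{proposition}

Assume (S). Fix $T>0$ and a finite $V$, and write
\[
\gamma_t=\gamma^V_t,\qquad \xi_t=\gamma_t\setminus\gamma_0,\qquad
m=n(\gamma_0),\qquad N=N(T).
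\]
For a finite $\Lambda\subset\Z^d$, let $\partial\Lambda$ be the set of its sites
at distance at most $r$ from $\Z^d\setminus\Lambda$, and let
$\Lambda^\circ=\Lambda\setminus\partial\Lambda$. Put
\[
g^\Lambda_i=\sum_{j\notin\Lambda}\psi_{i-j}N_j\quad(i\in\Lambda^\circ),\qquad
g^\Lambda_i=(\psi*N)_i\quad(i\in\partial\Lambda),
\]
and
\begin{equation}\label{Y}
Y_\Lambda(t)=\sum_{i\in\Lambda}\Big\{An_i(\xi_t)^2
-(N_i+1)\big(B+1+(\psi*m)_i+2g_i^\Lambda\big)\Big\}.
\end{equation}
Since $g_i^\Lambda$ does not increase when $\Lambda$ is enlarged, we have
\begin{equation}\label{super}
Y_{\Lambda\cup\Lambda'}(t)\ge Y_\Lambda(t)+Y_{\Lambda'}(t)
\qquad\text{for disjoint }\Lambda,\Lambda'.
\end{equation}

\begin{lemma}\label{energy}
For every initial law, all finite $V$ and $\Lambda$, and $0<t\le T$,
\[
\EE\exp Y_\Lambda(t)\le(2e^{\varkappa T})^{|\Lambda|}.
\]
\end{lemma}

\begin{proof}
As $Y_\Lambda(t)$ is nonincreasing in $T$, we may take $T=t$. We condition on
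the initial particles and their lifetimes. Let $\sigma$ be the set of triples
born in $(0,t)$. Its density $p$ is given by Proposition~\ref{dens} with $W=Q_V$
and $\mathcal E=E(x,\gamma_{s-})$. We discard the null set on which two birth or
death times coincide, or one of them equals $t$. Split $\sigma$ into three parts:
\begin{itemize}
\item $\sigma_1$, the triples with $x\notin Q_\Lambda$;
\item $\sigma_2$, the triples with $x\in Q_{\Lambda^\circ}$ and $s+\ell<t$;
\item $\sigma_3$, the remaining triples, all of which have $x\in Q_\Lambda$.
\end{itemize}
The measure $\lambda_\nu$ factorizes accordingly. We shall integrate over
$\sigma_1$ forward in time, and then over $\sigma_2$ backward in time.

Write $p=p_1p_\Lambda$, where
\[
p_\Lambda=\exp\Big(-S_+-\int_0^t\!\!\int_{Q_{\Lambda\cap V}}b(x,\gamma_s)\,dx\,ds\Big),
\qquad S_+=\sum_{(x,s,\ell)\in\sigma_2\cup\sigma_3}E(x,\gamma_{s-}),
\]
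and $p_1$ is the analogous expression for $\sigma_1$ and $Q_{V\setminus\Lambda}$.
For fixed $\sigma_2$ and $\sigma_3$, Proposition~\ref{dens} gives
\begin{equation}\label{fwd}
\int p_1\,\lambda_\nu(d\sigma_1)\le1 .
\end{equation}

Let $\zeta_s$ be $\gamma_s$ without the particles of $\sigma_1$. It is a function
of $\sigma_2$ and $\sigma_3$ only. For a nonrandom $h\in\N_0^{\Lambda^\circ}$,
put $h(x)=h_i$ on $Q_i$, and
\begin{align*}
S_-&=\sum_{(x,s,\ell)\in\sigma_2}E(x,\zeta_{s+\ell}),\\
\hat p_h&=\exp\Big(-S_--\sum_{(x,s,\ell)\in\sigma_2}h(x)
-\varkappa\int_0^t\!\!\int_{Q_{\Lambda^\circ\cap V}}e^{-E(x,\zeta_s)-h(x)}dx\,ds\Big).
\end{align*}
The reflection $(x,s,\ell)\mapsto(x,t-s-\ell,\ell)$ preserves $\nu$ on the set
$\{s+\ell<t\}$. A triple of $\sigma_2$ can contribute to $\zeta_{t-s'}$ only if
its reflected birth time is less than $s'$. So, after the reflection, $\hat p_h$
has the form described in Proposition~\ref{dens}, with
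$\mathcal E(x,s')=E(x,\zeta_{t-s'})+h(x)$. Hence, for fixed $\sigma_3$,
\begin{equation}\label{bwd}
\int\hat p_h\,\lambda_\nu(d\sigma_2)\le1 .
\end{equation}

Now we compare $S_+$ with $S_-$. Consider two newborn particles in $Q_\Lambda$
whose lives overlap. Their interaction enters $S_+$ exactly once, at the later
of the two births. It enters $S_-$, also once, if and only if the one that dies
first belongs to $\sigma_2$. Next, an initial particle that is alive at the death
of a newborn one was also alive at its birth. Thus every term of $S_-$ occurs in
$S_+$. The remaining terms of $S_+$ come from:
\begin{itemize}
\item[(a)] all the pairs in $\xi_t\cap Q_\Lambda$;
\item[(b)] some pairs of newborn particles in $Q_\Lambda$, at least one of which
is in $Q_{\partial\Lambda}$;
\item[(c)] some pairs of newborn particles, one in $Q_\Lambda$ and one outside;
\item[(d)] some pairs of a newborn particle in $Q_\Lambda$ and an initial one.
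\end{itemize}
By \eqref{psi}, the terms (b) and (c) together contribute at least
$-\sum_{i\in\Lambda}N_ig_i^\Lambda$, and the terms (d) at least
$-\sum_{i\in\Lambda}N_i(\psi*m)_i$. Applying \eqref{SS} to (a), we obtain
\begin{equation}\label{SpSm}
S_+\ge S_-+\sum_{i\in\Lambda}\Big\{An_i(\xi_t)^2-N_i\big(B+(\psi*m)_i+g_i^\Lambda\big)\Big\},
\end{equation}
where the value $+\infty$ is allowed on both sides.

For a given $\sigma$, choose $h_i=\lceil g_i^\Lambda\rceil$, $i\in\Lambda^\circ$.
The second inequality in \eqref{psi} gives
$b(x,\gamma_s)\ge\varkappa e^{-E(x,\zeta_s)-h(x)}$ for $x\in Q_{\Lambda^\circ}$.
Together with \eqref{SpSm}, this yields
\[
p_\Lambda e^{Y_\Lambda(t)}
\le\hat p_h\exp\Big(\sum_{i\in\Lambda^\circ}h_iN_i-\sum_{i\in\Lambda}(N_i+1)(1+g_i^\Lambda)\Big)
\le\hat p_h\,e^{-\sum_ih_i}.
\]
The right-hand side is at most the sum of the same expressions over \emph{all}
$h\in\N_0^{\Lambda^\circ}$, and this sum does not depend on $\sigma_1$. We multiply
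by $p_1$ and integrate, using first \eqref{fwd} and then \eqref{bwd}. The integral
over $\sigma_3$ gives at most $e^{\varkappa t|\Lambda|}$, and
$\sum_he^{-\sum_ih_i}\le2^{|\Lambda|}$.
\end{proof}

\subsection{The particle numbers}

\begin{lemma}\label{apriori}
Fix $T>0$. Let the initial law range over a moderate family, and $V$ over all
finite sets. Then the fields $N(T)$ of the processes $\gamma^V$ form a moderate
family.
\end{lemma}

\begin{proof}
Under (P), the numbers of births in the cubes $Q_i$ are dominated by independent
Poisson variables with mean $\varkappa T$, which gives the claim. Assume (S) and fix
$\theta>0$. All the bounds below are uniform in $V$ and in the initial law.

\emph{Step 1: short lives.} Choose $M\in\N$ such that
\begin{equation}\label{M}
(1-e^{-T/M})e^{6\theta}+e^{-6\theta}\le1,
\end{equation}
and put $t_k=kT/M$. Give a newborn particle the sign $+1$ if its lifetime is at most
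$T/M$, and the sign $-1$ otherwise. Let $\chi_i$ be the sum of the signs of the
particles born in $Q_i$ up to time $T$, and let $D_i=\max\{\chi_i,0\}$. Each of
these particles with sign $-1$ is alive at one of the times $t_1,\dots,t_M$. Hence
\begin{equation}\label{ND}
N_i\le m_i+D_i+2\sum_{k=1}^Mn_i(\xi_{t_k}).
\end{equation}
The lifetime of a newborn particle is independent of its position, its birth time
and all the earlier data. So, by \eqref{M}, the product of the factors
$e^{\pm6\theta}$ over the successive births in $Q_{S'}$ is a supermartingale, and
$\EE\exp(6\theta\sum_{i\in S'}\chi_i)\le1$ for every finite $S'$. Summing over
$S'\subset S$, we get $\EE\exp(6\theta\sum_{i\in S}D_i)\le2^{|S|}$. Since
$[D]_I\le\sum_{i\in\Delta_I}D_i$, the field $[D]$ is $6\theta$-tame for every $R$.

\emph{Step 2: nested cubes.} For $\rho=0,\dots,R-1$, let $\Lambda(I,\rho)$ be the set
of sites at distance at most $\rho$ from $\Delta_I$. It is contained in
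$\Delta_I^*=\bigcup_{|J-I|\le1}\Delta_J$. Put
\[
Z^k_I=\max\Big\{0,\ \max_{0\le\rho<R}Y_{\Lambda(I,\rho)}(t_k)\Big\}.
\]
If $S$ lies in one coset of $3\Z^d$, then the sets $\Delta_I^*$, $I\in S$, are
disjoint. Expanding the product below, and using \eqref{super} and
Lemma~\ref{energy}, we find
\[
\EE\exp\sum_{I\in S}Z_I^k\le\EE\prod_{I\in S}\Big(1+\sum_\rho e^{Y_{\Lambda(I,\rho)}(t_k)}\Big)
\le\Big(1+R(2e^{\varkappa T})^{(3R)^d}\Big)^{|S|}.
\]
By H\"older's inequality, $Z^k$ is $3^{-d}$-tame. It follows that the field
$Z=\sum_{k=1}^M\sqrt{Z^k}$ is $\theta'$-tame for \emph{every} $\theta'>0$ and every $R$.

Let $\rho_i$ be the distance from $i$ to $\Delta_I$. For $i\in\Lambda(I,\rho)$, the
term $\psi_{i-j}N_j$ occurs in $g_i^{\Lambda(I,\rho)}$ only if
$\rho_i\le\rho<\rho_i+\max\{r,|i-j|\}$. Therefore, averaging the inequality
$Y_{\Lambda(I,\rho)}(t_k)\le Z_I^k$ over $\rho$, we get
\begin{equation}\label{avg}
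A[n(\xi_{t_k})]_I^2\le Z_I^k+\sum_{i\in\Delta_I^*}(N_i+1)\big(B+1+(\psi*m)_i+2(\psi^R*N)_i\big),
\end{equation}
where $\psi^R_j=\psi_j\min\{1,(r+|j|)/R\}$. Note that $\|\psi^R\|_1\to0$ as
$R\to\infty$.

\emph{Step 3: absorption.} Put $U=[N+1]$ and $U^0=[m+1]$. Let $\delta>0$, and let $R$ be
so large that $\|\psi^R\|_1\le\delta^2$. By the Cauchy--Schwarz inequality and
\eqref{Young}, the sum in \eqref{avg} is at most
\[
c_0\,(\av U)_I\big((\av U^0)_I+\delta^2(\av U)_I\big).
\]
Taking square roots and using $\sqrt{xy}\le\delta x+y/\delta$, we obtain
\[
[n(\xi_{t_k})]\le c_1\big(\sqrt{Z^k}+\delta\,\av U+\delta^{-1}\av U^0\big).
\]
Here $c_0$ and $c_1$ depend only on $d$, $A$, $B$ and $\psi$. We take
$\delta=1/(4Mc_1)$ and insert this in \eqref{ND}. The result is
\[
U\le\tfrac12\av U+[D]+c_2\,\av U^0+c_2Z,
\]
with $c_2$ independent of $R$. As $V$ is finite, $\sup_IU_I<\infty$ almost surely.
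So we can iterate this inequality, which gives
\[
U\le2\av[D]+2c_2\,\av U^0+2c_2\,\av Z .
\]
The first and the third terms are $3\theta$-tame by Steps 1 and 2. The second is
$3\theta$-tame for all large $R$, because the initial laws are moderate and $c_2$ does
not depend on $R$. Thus $U$ is $\theta$-tame for all large $R$.
\end{proof}

\subsection{The spread of a perturbation}

Under (S), fix $q\in(0,1)$ with $q^2(d+\epsilon)>d$. Under (P), put $q=1$.

\begin{lemma}\label{local}
Fix $T>0$ and a family of processes whose fields $N(T)$ form a moderate family. There
exists $w:\Z^d\to\R_+$ with $\sum_jw_j^q<\infty$ and the following property. Let $\gamma$
and $\gamma'$ be processes from the family, in $V$ and $V'$ respectively, driven by the
same $\Pi$, which is independent of the pair of initial data. Let
$\Sigma\supset V\triangle V'$ be a nonrandom set such that the initial particles and their
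lifetimes agree outside $Q_\Sigma$. Then
\[
\PP\big(\gamma_t\cap Q_i\ne\gamma'_t\cap Q_i\text{ for some }t\le T\big)\le\sum_{j\in\Sigma}w_{i-j}.
\]
\end{lemma}

\begin{proof}
Under (P), we argue as in~\cite{GK}. Let $f_i(t)$ be the expected number of points of
$\bigcup_{s\le t}(\gamma_s\triangle\gamma_s')$ in $Q_i$. These numbers are bounded by a
constant $C$. By \eqref{Lip} and \eqref{a},
$f(t)\le C\mathbf 1_\Sigma+\varkappa\int_0^ta*f(s)\,ds$. Iterating, we get the claim with
$w=C\sum_{n\ge0}(\varkappa T)^na^{*n}/n!$.

Now assume (S). Let $N$ and $N'$ be the fields $N(T)$ of the two processes, and put
\[
X_I=\big\lceil\,[N+N']_I+[\psi*(N+N')]_I\,\big\rceil,\qquad\theta=3/(1-q).
\]
By \eqref{Young}, we can fix $R$ such that $X$ satisfies \eqref{tame} with this $\theta$,
uniformly over the family. We identify a block with the union of its cubes, and call it a
\emph{source} if it meets $\Sigma$.

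In a block that is not a source, the first disagreement is caused by a point
$(x,s,\ell,u)\in\Pi$ with $u$ between $b(x,\gamma_{s-})$ and $b(x,\gamma'_{s-})$. Fix an
enumeration of the blocks. We cut the interval between these two rates into consecutive
pieces labelled by $J\in\Z^d$. The piece $J$ has length equal to the contribution of the
points $y\in Q_{\Delta_J}$ to the right-hand side of \eqref{Lip}, truncated when the
interval is exhausted. This construction is predictable. A point of $\Pi$ whose coordinate
$u$ falls in the piece $J$ gets the label $J$. By \eqref{a}, the points in the block $I$
with label $J$ occur with a predictable intensity
\begin{equation}\label{int}
\beta_{IJ}(s)\le\bar a_{I-J}\,e^{X_I+X_J},\qquad s\le T,
\end{equation}
where $\bar a_I=C_R(1+|I|)^{-d-\epsilon}$.

Call a sequence $\pi=(I_0,\dots,I_n)$ of distinct blocks \emph{open} if there are times
$T\ge s_1>\dots>s_n>0$ such that, for each $k$, a point with label $I_k$ occurs in the block
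$I_{k-1}$ at time $s_k$. Sequences with $n=0$ are open. A label $J$ can occur only after the
processes have disagreed in the block $J$. Suppose they disagree in $I_0$ by time $T$, and
follow the labels of the first disagreements. Their times strictly decrease, so no block is
repeated. Hence either some open sequence leads from $I_0$ to a source, or there are
arbitrarily long open sequences starting at $I_0$.

Put $a(\pi)=\frac{T^n}{n!}\prod_{k=1}^n\bar a_{I_{k-1}-I_k}$. For $v_0,\dots,v_n\in\N_0$
with sum $v$, we claim that
\begin{equation}\label{min}
\PP\big(\pi\text{ is open},\ X_{I_k}=v_k\text{ for all }k\big)
\le\min\big\{a(\pi)e^{2v},\ C^{n+1}e^{-\theta v}\big\}.
\end{equation}
The second bound follows from \eqref{tame}, as the blocks are distinct. For the first, count
the tuples $s_1>\dots>s_n$ as above that satisfy the additional conditions
\[
\beta_{I_{k-1}I_k}(s_k)\le\bar a_{I_{k-1}-I_k}e^{v_{k-1}+v_k},\qquad k=1,\dots,n.
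\]
By \eqref{int}, on the event in \eqref{min} there is at least one such tuple. The added
conditions are predictable. So we may replace the sum over $s_1$ by its compensator and bound
the intensity by the above constant, then do the same for $s_2$, and so on. This shows that
the expected number of tuples is at most $a(\pi)e^{2v}$, which proves \eqref{min}.

Since $\min\{x,y\}\le x^qy^{1-q}$, the right-hand side of \eqref{min} is at most
$C^{n+1}a(\pi)^qe^{-v}$. Summing over $v_0,\dots,v_n$, we get
\begin{equation}\label{open}
\PP(\pi\text{ is open})\le(2C)^{n+1}a(\pi)^q .
\end{equation}
Let $\tilde w_{I-J}$ be the sum of the right-hand sides of \eqref{open} over all sequences
from $I$ to $J$. By the choice of $q$,
\[
\sum_I\tilde w_I^q\le\sum_{n\ge0}\frac{(2C)^{q(n+1)}}{(n!)^{q^2}}
\Big(\sum_I(T\bar a_I)^{q^2}\Big)^n<\infty .
\]
In particular, $\tilde w$ is summable, and so almost surely only finitely many open sequences
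start at a given block. Thus the probability of a disagreement in the block $I$ is at most the
sum of $\tilde w_{I-J}$ over the sources $J$. It remains to put
$w_j=\sum_{I:\,|RI-j|<R}\tilde w_I$.
\end{proof}

\subsection{The infinite-volume limit}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $V_n=\{i:|i|\le n\}$. By Lemma~\ref{apriori}, we can apply Lemma~\ref{local} to
$\gamma^{V_n}$ and $\gamma^{V_{n'}}$, $n'>n$, with $\Sigma=\Z^d\setminus V_n$. The probability
that they disagree in $Q_i$ during $[0,T]$ tends to zero as $n\to\infty$, uniformly in $n'$. By
the Borel--Cantelli lemma and a diagonal argument, there is a subsequence along which, almost
surely, the trajectories in each $Q_i$ on each $[0,T]$ eventually coincide. The limit $\gamma$
is adapted, and its fields $N(T)$ are moderate by Fatou's lemma.

The expected number of points of $\Pi$ with $x\in Q_i$ and $s\le T$ that satisfy exactly one of
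the inequalities $u<b(x,\gamma_{s-})$ and $u<b(x,\gamma^{V_n}_{s-})$ is
\[
\int_0^T\EE\int_{Q_i}|b(x,\gamma_s)-b(x,\gamma_s^{V_n})|\,dx\,ds .
\]
It tends to zero by Lemma~\ref{cont} and bounded convergence. Hence $\gamma$ solves \eqref{SE}
with $V=\Z^d$. Next, Lemma~\ref{local} with $\Sigma=\Z^d\setminus V$ shows that \emph{every}
moderate process in $\Z^d$ with the given initial data satisfies \eqref{conv}. This also gives
the uniqueness.

(ii) Let $F\in\cF(\Lambda,c)$ and $V\supset\Lambda$. Then $L_VF=LF$, and Dynkin's formula shows
that the laws of $\gamma^V_t$ satisfy \eqref{FP} for this $F$. The required integrability
follows from Lemma~\ref{apriori} and \eqref{exp}. By \eqref{conv} and Lemma~\ref{cont}, we can
let $V\uparrow\Z^d$. Thus $(\mu_t)$ is a moderate solution.

Let $(\tilde\mu_s)_{s\le T}$ be any moderate solution with $\tilde\mu_0=\mu_0$. Fix $t\le T$, a
function $F\in\cF(\Lambda,1)$ with $0\le F\le1$, and a finite $V\supset\Lambda$. Let
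$F_s(\gamma)$ be the expectation of $F(\gamma^V_{t-s})$ for the initial configuration $\gamma$.
Then $F_t=F$, and the backward Kolmogorov equation reads
$\dot F_s(\gamma)=-(L_VF_s)(\gamma_V)$. In particular, all $F_s$ and $\dot F_s$ belong to one set
$\cF(V,c')$. Applying \eqref{FP} to $\dot F_s$, and using Fubini's theorem, which is justified by
\eqref{exp}, we get
\begin{align*}
\int_0^t\tilde\mu_s(\dot F_s)\,ds
&=\mu_0(F_t-F_0)+\int_0^t\tilde\mu_s\big(L(F_t-F_s)\big)\,ds\\
&=\tilde\mu_t(F)-\mu_0(F_0)-\int_0^t\tilde\mu_s(LF_s)\,ds .
\end{align*}
Consequently,
\begin{equation}\label{dual}
\tilde\mu_t(F)-\EE F(\gamma_t^V)=\int_0^t\sum_{i\in V}\Phi^V_i(s)\,ds,
\end{equation}
where
\[
\Phi_i^V(s)=\int_{Q_i}\int_\Gamma[b(x,\gamma)-b(x,\gamma_V)]\,
[F_s(\gamma\cup x)-F_s(\gamma)]\,\tilde\mu_s(d\gamma)\,dx .
\]
The measures $\tilde\mu_s$, $s\le T$, together with their images under the maps
$\gamma\mapsto\gamma\cup x$, $x\in\R^d$, form a moderate family. By Lemma~\ref{apriori} and
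Lemma~\ref{local} with $\Sigma=\{i\}$,
\[
\int_\Gamma|F_s(\gamma\cup x)-F_s(\gamma)|\,\tilde\mu_s(d\gamma)\le\sum_{j\in\Lambda}w_{j-i},
\qquad x\in Q_i,
\]
where $w$ does not depend on $V$, $s$ or $x$. The integrand here is at most one. By \eqref{exp},
the rates $b(x,\gamma)$ and $b(x,\gamma_V)$ are uniformly bounded in $L^{1/(1-q)}(\tilde\mu_s)$;
under (P), this space is $L^\infty$. H\"older's inequality thus gives
\[
|\Phi_i^V(s)|\le C\sum_{j\in\Lambda}w_{j-i}^q,
\]
which is summable in $i$. For fixed $i$ and $s$, Lemma~\ref{cont} shows that $\Phi_i^V(s)\to0$ as
$V\uparrow\Z^d$. So the right-hand side of \eqref{dual} tends to zero, and
$\tilde\mu_t(F)=\mu_t(F)$ by \eqref{conv}. Such functions $F$ determine a state, whence
$\tilde\mu_t=\mu_t$.
\end{proof}

\section{The evolution of correlation functions}

\subsection{The hierarchy}

The operator in \eqref{H} is the same as in~\cite{FKK}:
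\begin{equation}\label{LD}
(L^\Delta k)(\eta)=-|\eta|k(\eta)+\varkappa\sum_{x\in\eta}e(\tau_x,\eta\setminus x)
\int_{\Gamma_0}e(t_x,\xi)\,k\big((\eta\setminus x)\cup\xi\big)\,\lambda(d\xi).
\end{equation}

\begin{theorem}\label{hier}
Let the state $\mu_0$ in Theorem~\ref{main} have a correlation function $k_0$. Then every $\mu_t$
has a correlation function $k_t$, and the following holds.
\begin{itemize}
\item[(i)] Under {\rm(S)}, the integral in $L^\Delta k_t$ converges absolutely for
$\lambda$-almost all $\eta$. The map $t\mapsto k_t\in L^1_{\rm loc}$ is continuously
differentiable and solves \eqref{H} on $[0,\infty)$. On each $[0,T]$, it is the only such solution
that consists of the correlation functions of a moderate family of states.
\item[(ii)] Under {\rm(P)}, if $k_0\in\cK_{\alpha_0}$, then
\begin{equation}\label{RB}
k_t(\eta)\le\|k_0\|_{\alpha_0}\big(e^{-\alpha_0-t}+\varkappa(1-e^{-t})\big)^{|\eta|},
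\end{equation}
and $k_t$ is a classical solution of \eqref{H} on $[0,\infty)$ in every $\cK_\alpha$ with
$\alpha<\alpha_1:=\min\{\alpha_0,-\log\varkappa\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Each finite subset of $\gamma_t$ is contained, for some $n$, in the union of $\gamma^{\rm in}$ and
the independent Poisson configuration $\{x:(x,s,\ell,u)\in\Pi,\ s\le t,\ u\le n\}$. Each such union
has a correlation function. Hence a given $\lambda$-null set almost surely contains no finite subset
of $\gamma_t$, and $k_t$ exists by the Radon--Nikodym theorem.

For $G\in B_{\rm bs}$, we have $KG\in\cF$ and
\[
(LKG)(\gamma)=-\sum_{\eta\Subset\gamma}|\eta|G(\eta)
+\varkappa\int_{\R^d}\sum_{\eta\Subset\gamma}G(\eta\cup x)e(\tau_x,\eta)
\prod_{y\in\gamma\setminus\eta}(1+t_x(y))\,dx .
\]
Let $\mu$ be a moderate state with correlation function $k$. Under (S), \eqref{psi} gives
$|t_x(y)|\le C\psi_{i-j}$ for $x\in Q_i$, $y\in Q_j$. Thus
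$\prod_{y\in\gamma}(1+|t_x(y)|)\le e^{C(\psi*n(\gamma))_i}$. By \eqref{exp}, formula \eqref{Min}
applies with $f=t_x$, and all the integrals converge absolutely. Under (P), the same is true if
$k\in\cK_\alpha$, since $t_x$ is integrable. Taking $\eta\cup x$ as the new variable, we obtain
$L^\Delta k\in L^1_{\rm loc}$ and
\begin{equation}\label{LK}
\mu(LKG)=\int G\,L^\Delta k\,d\lambda .
\end{equation}
Hence \eqref{FP} gives
\begin{equation}\label{weak}
\int G\,(k_t-k_0)\,d\lambda=\int_0^t\!\int G\,L^\Delta k_s\,d\lambda\,ds,\qquad G\in B_{\rm bs}.
\end{equation}

(i) Almost surely, no birth or death occurs at a fixed time $t$. So
$\PP(\gamma_s\cap Q_j\ne\gamma_t\cap Q_j)\to0$ as $s\to t$. The functions $KG$, with $|G|\le1$
supported in a fixed bounded set, belong to one $\cF(\Lambda,c)$. By Lemma~\ref{cont} and \eqref{LK},
the map $s\mapsto L^\Delta k_s\in L^1_{\rm loc}$ is therefore continuous, and \eqref{weak} yields
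\eqref{H}.

Conversely, let the correlation functions of a moderate family $(\tilde\mu_t)_{t\le T}$ solve
\eqref{H}. By \eqref{LK}, this family satisfies \eqref{FP} for $F=KG$, $G\in B_{\rm bs}$. An arbitrary
$F\in\cF(\Lambda,c)$ equals $KG$ with
\[
G(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi).
\]
This $G$ vanishes unless $\eta\subset Q_\Lambda$, and $|G(\eta)|\le c(1+e^c)^{|\eta|}$. So the
functions $K(G\mathbf 1_{|\cdot|\le n})$ converge to $F$ pointwise and are bounded by
$c(2+e^c)^{|\gamma_\Lambda|}$. By dominated convergence, $\tilde\mu_0=\mu_0$, the family is measurable in
$t$, and \eqref{FP} holds for all $F\in\cF$. Theorem~\ref{main} now gives $\tilde\mu_t=\mu_t$.

(ii) As $b\le\varkappa$, the configuration $\gamma_t$ is contained in the union of the surviving
initial particles and an independent Poisson configuration of density $\varkappa(1-e^{-t})$. The
correlation function of this union is
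\[
\sum_{\xi\subset\eta}k_0(\xi)e^{-t|\xi|}\big(\varkappa(1-e^{-t})\big)^{|\eta\setminus\xi|},
\]
which gives \eqref{RB}. Thus $k_t$ is bounded in $\cK_{\alpha_1}$. Under (P), the operator
$L^\Delta:\cK_{\alpha''}\to\cK_{\alpha'}$ is bounded whenever $\alpha'<\alpha''$, see the proof
of~\cite[Theorem 3.6]{FKK}. Take $\alpha<\alpha'<\alpha_1$. By \eqref{weak}, $k_t$ is Lipschitz
continuous in $\cK_{\alpha'}$. So $L^\Delta k_t$ is continuous in $\cK_\alpha$, and \eqref{weak} yields
\eqref{H} in this space.
\end{proof}

\subsection{The loss of the Ruelle bound}

One may ask whether the solution in part (i) of Theorem~\ref{hier} stays in the scale
$\{\cK_\alpha\}$, at least for a short time. In general, it does not.

\begin{theorem}\label{loss}
Let $\phi$ be bounded and satisfy {\rm(S)}, and let $\phi\le-2c$ on some open ball, where $c>0$. Let
$\mu_0$ be the Poisson measure with constant density $\varrho>0$. Then $k_t\notin\cK_\alpha$ for all
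$t>0$ and all $\alpha\in\R$.
\end{theorem}

\begin{proof}
Increasing $\psi_0$, we may assume that the upper bound in \eqref{psi} holds for all $i,j$. Put
$\Psi(\gamma)=\sum_j\psi_jn_j(\gamma)$, so that $E(x,\gamma)\le\Psi(\gamma)$ for $x\in Q_0$. Choose balls
$O\subset Q_0$ and $O'$ such that $\phi(x-y)\le-2c$ for $x\in O$, $y\in O'$. Fix $t>0$, and put
$\eta=\gamma^{\rm in}\cap O'$. Let $\mathcal A_n$ be the event that $|\eta|=n$ and all the particles of
$\eta$ have lifetimes greater than $t$. Then
\[
\PP(\mathcal A_n)=e^{-\varrho|O'|}\frac{(\varrho e^{-t}|O'|)^n}{n!}.
\]
We claim that, with $c'=ce^{-t}/2$ and for all large $n$,
\begin{equation}\label{low}
\PP\big(\Psi(\gamma_t\setminus\eta)\ge c'n\ \big|\ \mathcal A_n\big)\ge\tfrac12 .
\end{equation}
By \eqref{conv} and Lemma~\ref{apriori},
$\Psi(\gamma_t^V\setminus\eta)\to\Psi(\gamma_t\setminus\eta)$ in $L^1$. So it suffices to prove
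\eqref{low} for $\gamma^V$, uniformly over finite $V$ with $Q_V\supset O\cup O'$.

Given $\mathcal A_n$ and $\eta$, the configuration $\gamma^V_s\setminus\eta$, $s\le t$, is a Markov jump
process in which each particle dies at rate one. Let $\vartheta$ be the first time at which
$\Psi(\gamma^V_s\setminus\eta)\ge cn$. If this does not happen by time $t$, then the birth rate in $O$ is at
least $\varkappa e^{cn}$ throughout $[0,t]$. In that case, each point of $\Pi$ with $x\in O$, $s\le t$,
$\ell>t$ and $u<\varkappa e^{cn}$ gives a particle of $\gamma_t^V\setminus\eta$, and so there are fewer than
$cn/\psi_0$ such points. But their number is independent of $\mathcal A_n$, and is Poisson with mean
$\varkappa e^{cn}|O|te^{-t}$. Hence $\PP(\vartheta\le t\,|\,\mathcal A_n)\to1$ uniformly in $V$.

On the event $\vartheta\le t$, put $\Psi_*=\Psi(\gamma^V_\vartheta\setminus\eta)\ge cn$. Given the trajectory
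up to $\vartheta$, the particles of $\gamma^V_\vartheta\setminus\eta$ survive until $t$ independently, each
with probability at least $e^{-t}$. Their contribution to $\Psi(\gamma^V_t\setminus\eta)$ has mean at least
$e^{-t}\Psi_*$ and variance at most $\psi_0\Psi_*$. By Chebyshev's inequality, it is less than $c'n$ with
probability at most $4e^{2t}\psi_0/(cn)$. This proves \eqref{low}.

Suppose now that $k_t\in\cK_\alpha$. For any $\theta>0$, \eqref{low} and \eqref{Min} give
\begin{align*}
\tfrac12e^{\theta c'n}\,\PP(\mathcal A_n)
&\le\EE\sum_{\xi\subset\gamma_t\cap O',\ |\xi|=n}e^{\theta\Psi(\gamma_t\setminus\xi)}\\
&\le\|k_t\|_\alpha\frac{(e^{-\alpha}|O'|)^n}{n!}
\exp\Big(e^{-\alpha}\sum_j(e^{\theta\psi_j}-1)\Big).
\end{align*}
Multiplying by $n!$, taking $n$-th roots and letting $n\to\infty$, we get
$\varrho e^{\theta c'-t}\le e^{-\alpha}$. This is false for large $\theta$.
\end{proof}

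\begin{remark}
Let $\phi$ be bounded, continuous and satisfy (S). By Theorem~\ref{hier}(ii) and Theorem~\ref{loss}, the
dynamics preserves the sub-Poissonian states if and only if $\phi\ge0$. If $\phi$ takes a negative value
and $k_0(\eta)=\varrho^{|\eta|}$, then, by the uniqueness in Theorem~\ref{hier}(i), on no time interval does
\eqref{H} have a classical solution in a space $\cK_\alpha$ that consists of correlation functions.
\end{remark}

\section{Concluding remarks}

Theorems~\ref{main} and~\ref{hier} cover all the potentials and initial states
of~\cite[Theorem 3.6]{FKK}, and continue the evolution of states obtained there to all $t\ge0$. They also
cover superstable potentials with arbitrarily strong attraction, for which the birth rates are unbounded.
In this case, the Ruelle bound is replaced by the exponential estimates \eqref{tame}, and
Theorem~\ref{loss} shows that it has to be given up in general. Whether it survives for potentials with a
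strongly singular core, such as the Lennard-Jones one, is not decided here.

The proofs of Lemmas~\ref{energy} and~\ref{apriori} use only the summability of $\psi$. The power decay
enters in Lemma~\ref{local}, and we do not know whether uniqueness holds for every summable tail. Our
method is probabilistic, so it says nothing about solutions of \eqref{H} whose initial value is not a
correlation function; for $\phi\ge0$, these are constructed locally in time in~\cite{FKK}. Finally, our
estimates under (S) depend on $T$, and we have not studied the long-time behaviour or the Vlasov scaling.

\begin{thebibliography}{99}

\bibitem{BGP} S. Baguley, A. G\"obel, M. Pappik, \emph{Uniqueness of locally stable Gibbs point processes
via spatial birth-death dynamics}, arXiv:2407.01321.

\bibitem{BDFKK} V. Bezborodov, L. Di Persio, D. Finkelshtein, Yu. Kondratiev, O. Kutoviy, \emph{Fecundity
regulation in a spatial birth-and-death process}, arXiv:1903.06157.

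\bibitem{Cr} G. E. Crooks, \emph{Entropy production fluctuation theorem and the nonequilibrium work relation
for free energy differences}, Phys. Rev. E \textbf{60} (1999), 2721--2726.

\bibitem{DV} D. J. Daley, D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~I,
2nd ed., Springer, New York, 2003.

\bibitem{EHS} M. Erbar, M. Huesmann, H. Stange, \emph{Non-local transport geometry for Papangelou point
processes}, arXiv:2611.22924.

\bibitem{FKK} D. Finkelshtein, Yu. Kondratiev, Yu. Kozitsky, \emph{Glauber dynamics in continuum: a
constructive approach to evolution of states}, arXiv:1104.2250.

\bibitem{FKKu} D. Finkelshtein, Yu. Kondratiev, O. Kutoviy, \emph{Correlation functions evolution for the
Glauber dynamics in continuum}, arXiv:1107.3487.

\bibitem{Fr} J. Fritz, \emph{Gradient dynamics of infinite point systems}, Ann. Probab. \textbf{15} (1987),
478--514.

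\bibitem{GK} N. L. Garcia, T. G. Kurtz, \emph{Spatial birth and death processes as solutions of stochastic
equations}, ALEA \textbf{1} (2006), 281--303.

\bibitem{GJ} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, \emph{Uniqueness,
analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.

\bibitem{HS} T. P. Hayes, A. Sinclair, \emph{A general lower bound for mixing of single-site dynamics on
graphs}, Ann. Appl. Probab. \textbf{17} (2007), 931--952.

\bibitem{KK} Yu. Kondratiev, T. Kuna, \emph{Harmonic analysis on configuration space I. General theory},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{5} (2002), 201--233.

\bibitem{KKZ} Yu. Kondratiev, O. Kutoviy, E. Zhizhina, \emph{Nonequilibrium Glauber-type dynamics in
continuum}, J. Math. Phys. \textbf{47} (2006), 113501.

\bibitem{KL} Yu. Kondratiev, E. Lytvynov, \emph{Glauber dynamics of continuous particle systems}, Ann. Inst.
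H. Poincar\'e Probab. Statist. \textbf{41} (2005), 685--702.

\bibitem{Ru} D. Ruelle, \emph{Superstable interactions in classical statistical mechanics}, Comm. Math. Phys.
\textbf{18} (1970), 127--159.

\end{thebibliography}

\end{document}
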